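\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E_z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\begin{center}
{\large\bf Nonvanishing and heights of terminating ${}_2F_1$ series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Fix an algebraic number $z\ne0,1$, and let
$$S(x,y,k)=(-1)^k\sum_{i=0}^k\binom x{k-i}\binom yi z^i,$$
where $x,y$ are rational numbers with bounded denominators. We prove that, apart from trivial cases, the ratio $S(x,y,k)/S(x,y,k-1)$ has logarithmic height at least $ck$ for every large $k$, provided that $(x/k,y/k)$ stays away from an explicit finite union of lines and points. In particular $S(x,y,k)\ne0$ there. This gives zero-free regions for the Krawtchouk polynomials at integer points.

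\section{Introduction}
A congruence for a sum of binomial coefficients is often proved by passing to a terminating hypergeometric series that can be evaluated. In this way Mao \cite{Mao} established Adamchuk's conjecture that
$$\sum_{i=1}^{2(p-1)/3}\binom{2i}i\equiv0\pmod{p^2}\qquad\text{for primes }p\equiv1\pmod3,$$
and Mao and Tauraso \cite{MT} obtained further congruences of this shape. The series involved belong to the family
$$S(x,y,k)=[t^k](1-t)^x(1-zt)^y=(-1)^k\binom xk\,{}_2F_1\bigg[\begin{matrix}-k&-y\\&x-k+1\end{matrix}\bigg|\,z\bigg].$$
We take the coefficient of $t^k$ as the definition. With $a_k=S(x,y,k)$, one has
\begin{equation}\label{rec}
(k+1)a_{k+1}=\big((1+z)k-x-zy\big)a_k+z(x+y-k+1)a_{k-1}.
\end{equation}
For $z=4$ we have $\sum_{i=0}^k\binom{2i}i=S(-1,-\frac12,k)$, and a key step of \cite{Mao} is the evaluation of $S$ at $(x,y,k)=(-m-\frac13,m-\frac16,3m)$, where $p=6m+1$. On that line the three-term recurrence collapses: induction on $m$ gives
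\begin{equation}\label{mao}
3m\,a_k=(6m-1)\,a_{k-1}.
\end{equation}

We ask where else such a relation with small coefficients can occur. Evaluations that hold along a whole line have been studied by Ebisu \cite{E}, Iwasaki \cite{I}, and Beukers and Forsg\aa rd \cite{BF}. Their methods concern identities in a parameter and do not apply to isolated triples $(x,y,k)$.

Already the simplest relation, $a_k=0$, contains the problem of the integral zeros of the Krawtchouk polynomials
$$K_k(x;N,q)=S(x,N-x,k)\qquad(z=1-q).$$
Infinite families of zeros, and finiteness results in fixed degree, can be found in \cite{CS,HS,KL,SW}. There is recent progress on the zeros of Legendre polynomials and of certain families of Jacobi polynomials \cite{De,Ng}. I know of no earlier published result that rules out such relations when all three parameters grow independently.

Throughout, $z\ne0,1$ is algebraic, $K=\Q(z)$, $d\in\Z^+$ and $\N=\{0,1,\dots\}$. For $\bn=(x,y,k)$ put
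$$Y(\bn)=\big(S(x,y,k),\,S(x,y,k-1)\big)\tr,\qquad \phi_\bn(t)=t^{-k}(1-t)^x(1-zt)^y.$$
By (\ref{rec}), for $k\in\N$ we have $Y(\bn)=0$ exactly when $x,y\in\N$ and $k\ge x+y+2$. We call these triples {\it trivial}. Let $\Lambda$ be the set of nontrivial triples with $x,y\in\frac1d\Z$ and $k\in\N$. For $\bn\in\Lambda$, let $h(\bn)$ be the absolute logarithmic Weil height of the point of $\mathbb P^1(K)$ given by $Y(\bn)$. When $z$ is rational and this point is $(a:b)$ with coprime integers $a,b$, we have $h(\bn)=\log\max(|a|,|b|)$.

The {\it direction} of a vector $(x,y,k)$ with $k>0$ is $(\alpha,\beta)=(x/k,y/k)$. A rational point with $\alpha\beta(\alpha+\beta-1)\ne0$ is the direction of a unique primitive $\bv\in\Z^3$. Let $D$ be the degree of the rational function $\phi_\bv$. Outside $0,1,1/z,\infty$ this function has two critical points $t_+,t_-$, counted with multiplicity. Let $\E\subset\mathbb R^2$ be the union of
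\begin{itemize}
\item[(i)] the lines $\alpha=0$, $\beta=0$ and $\alpha+\beta=1$;
\item[(ii)] the lines $\alpha=\beta$ and $\alpha+\beta=2$ if $z=-1$; the lines $\alpha=-1$ and $\alpha+2\beta=1$ if $z=2$; the lines $\beta=-1$ and $2\alpha+\beta=1$ if $z=\frac12$;
\item[(iii)] the finitely many rational points for which either $D=2$, or $D\le8$ and $\phi_\bv(t_+)/\phi_\bv(t_-)$ is a root of unity.
\end{itemize}
Here is our main result.

\begin{thm}\label{main}
Let $\mathcal C$ be a compact subset of $\mathbb R^2\setminus\E$. There is a constant $c=c(z,d,\mathcal C)>0$ such that
$$h(x,y,k)\ge ck$$
for every $(x,y,k)\in\Lambda$ with $k\ge1/c$ and $(x/k,y/k)\in\mathcal C$. In particular $S(x,y,k)\ne0$ for all these triples.
\end{thm}

In this range, each sum at bounded distance from $(x,y,k)$ and contiguous to $S(x,y,k)$ is a combination of $a_k$ and $a_{k-1}$ with coefficients of height $O(\log k)$. So every linear relation of height $o(k)$ among such sums is a specialization of Gauss's contiguous relations.

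All three kinds of exception occur. For (i) take $x=0$. For (ii), which corresponds to the summation theorems of Kummer, Gauss and Bailey, take $z=-1$ and $x=y$. For (iii) take (\ref{mao}), where $D=4$ and $t_+=t_-$. The three points with $D=2$ are removed for every $z$ because our method requires it. We prove nothing close to $\E$ or when $k$ is small compared with $|x|+|y|$, and we do not compute $c$.

A zero of $S$ has height $0$, and $\phi_{(x,y,k)}$ has degree $x+y$ for integers $x,y>0$ and $0<k<x+y$. Hence we obtain the following.

\begin{cor}
Let $q\ge3$ and $\eps>0$. For all but finitely many integer solutions of
$$K_k(x;N,q)=0,\qquad \eps N\le x,k\le(1-\eps)N,$$
the point $(x/N,k/N)$ lies within $\eps$ of a point $(a/D,b/D)$ with $a,b,D\in\Z^+$ and $D\le8$.
\end{cor}

The proof of Theorem \ref{main} relies on the following statement about whole lines.

\begin{thm}\label{line}
Let the direction of $\bv\in\Z^3$ lie outside $\E$, and suppose that $\bn+j\bv\in\Lambda$ for all $j\in\N$. Then the two coordinates of $Y(\bn+j\bv)$, as sequences in $j$, are linearly independent over $\C[j]$.
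\end{thm}

The role of the critical values of $\phi_\bv$ in one-parameter evaluations was found in \cite{I,BF}. Theorem \ref{line} is a refinement suited to terminating series.

To pass from lines to single points, we use congruences to show that a small height at one point persists along a long segment. We then show that no such segment exists. In the first step, common prime factors are counted through a step function, as in \cite{Ch}. The second step is modelled on the use of Siegel's lemma and Shidlovsky's lemma for $G$-functions in \cite{CC}.

Section 2 contains the proof of Theorem \ref{line}, and Section 3 that of Theorem \ref{main}.

\section{Proof of Theorem \ref{line}}
Write $P_0,P_1,P_2,P_3$ for $0,1,1/z,\infty$. The orders of $\phi_\bn$ at these points are the linear forms
$$w_0=-k,\qquad w_1=x,\qquad w_2=y,\qquad w_3=k-x-y.$$
Their sum is zero, and none of them vanishes on a vector whose direction is outside $\E$. For $k\in\Z$ we have
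\begin{equation}\label{res}
Y(\bn)=\operatorname{Res}_{t=0}\omega(\bn),\qquad\text{where }\ \omega(\bn)=\phi_\bn(t)\,(1/t,1)\tr\,\mathrm dt.
\end{equation}

We use three theorems of Jordan on a primitive permutation group of degree $D$ (see \cite[\S3.3]{DM}). If it contains a transposition, it is $\mathfrak S_D$. If it contains a $3$-cycle, it contains $\mathfrak A_D$. If it contains a double transposition and $D\ge9$, it contains $\mathfrak A_D$.

\begin{lem}\label{mon}
Let $\bv$ be primitive with direction outside $\E$, and let $\phi=\phi_\bv$.

{\rm(a)} If $\phi(t_+)/\phi(t_-)$ is not a root of unity, then $D\ge3$ and the monodromy group of $\phi$ is $\mathfrak S_D$.

{\rm(b)} Otherwise $D\ge9$, the monodromy group contains $\mathfrak A_D$, and no M\"obius transformation $\iota\ne1$ makes $(\phi\circ\iota)/\phi$ constant.
\end{lem}
\begin{proof}
The bounds on $D$ come from (iii). A transformation $\iota$ as in (b) would permute the $P_i$ nontrivially and preserve the coprime integers $w_i(\bv)$. A $4$-cycle is impossible, a $3$-cycle forces $D=3$, and a double transposition forces $D=2$. So $\iota$ exchanges two points $P_i,P_{i'}$ and fixes the other two. Then the two pairs are harmonic and $w_i(\bv)=w_{i'}(\bv)$. These are the six cases in (ii), which are excluded.

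Suppose that $\phi=\psi_2\circ\psi_1$ with both degrees at least $2$. If $\psi_2$ had no critical value in $\C^*$, then $\phi$ would be a perfect power, although $\bv$ is primitive. So some fibre of $\phi$ over $\C^*$ has at most $D-\deg\psi_1$ points. This forces $\phi(t_+)=\phi(t_-)$ and $\deg\psi_1=2$, and the deck involution of $\psi_1$ contradicts the previous paragraph.

Hence the monodromy group is primitive. A loop around $\phi(t_+)$ acts as a transposition in case (a), and as a transposition, a $3$-cycle or a double transposition in case (b). Now apply Jordan's theorems.
\end{proof}

\noindent{\it Proof of Theorem \ref{line}.} Write the given vector as $M\bv$ with $\bv$ primitive, and put $\phi=\phi_\bv$ and
$$(f_1,f_2)\tr=\sum_{j\in M\N}Y(\bn+j\bv)s^{-j-1},\qquad \theta=-1-s\frac{\mathrm d}{\mathrm ds}.$$
If the theorem fails, there are polynomials $\rho_1,\rho_2$, not both zero, with $\rho_1(\theta)f_1+\rho_2(\theta)f_2=0$.

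By (\ref{res}), for large $|s|$ we have
$$(f_1,f_2)\tr=\frac1M\sum_{\zeta^M=1}\frac{\zeta}{2\pi i}\oint\frac{\omega(\bn)}{\zeta s-\phi(t)},$$
the contour being a small circle around $0$. Let $X_\zeta$ be the set of the $D$ roots $t=t(s)$ of $\phi(t)=\zeta s$. The residue at $t=0$ is a polynomial in $s$. Up to this polynomial, $(f_1,f_2)\tr$ is therefore a linear combination of the germs
\begin{equation}\label{germ}
\frac{\phi_\bn(t)}{\phi'(t)}\,(1/t,1)\tr,\qquad t\in\bigcup_\zeta X_\zeta .
\end{equation}
Let $\mathcal V$ be the formal direct sum, over all these roots $t$, of the lines spanned by the branches of $\phi_\bn(t(s))$. Analytic continuation in $s$ acts on $\mathcal V$ and permutes the lines. Through (\ref{germ}), each element of $\mathcal V$ defines a pair of functions $(g_1,g_2)$. Let $\mathcal V_0$ be the span of the orbit of the linear combination just obtained. Then
\begin{equation}\label{poly}
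\rho_1(\theta)g_1+\rho_2(\theta)g_2\in\C[s]\quad\text{for every element of }\mathcal V_0.
\end{equation}

Suppose that all local monodromies at points of $\C^*$ act trivially on $\mathcal V_0$. The functions $f_1,f_2$ are single-valued near $\infty$, so they are then single-valued everywhere. Near any $s_0\in\C^*$ they are $O(|s-s_0|^{-2/3})$, hence holomorphic. Being algebraic, they are Laurent polynomials. This is impossible, since $Y$ does not vanish on $\Lambda$.

A local monodromy $\gamma$ at a point of $\C^*$ moves at most four roots, and it is the identity on the lines of the other roots. Applying a suitable $\gamma-1$, we obtain a nonzero $g\in\mathcal V_0$ supported on the roots moved by $\gamma$. There are three cases.
\begin{itemize}
\item In case (a) of Lemma \ref{mon}, the support consists of at most two roots in one set $X_\zeta$, on which the group is $\mathfrak S_D$ with $D\ge3$.
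\item In case (b), the support may consist of at most four roots in one set $X_\zeta$, on which the group contains $\mathfrak A_D$ with $D\ge9$.
\item In case (b), the support may meet two sets $X_\zeta,X_{\zeta'}$, in at most two roots each. Then $\phi(t_+)\ne\phi(t_-)$, so the group on each set is $\mathfrak S_D$. The coverings $\phi/\zeta$ and $\phi/\zeta'$ are not isomorphic, by Lemma \ref{mon}(b), and all automorphisms of $\mathfrak S_D$ are inner. By Goursat's lemma, the group on $X_\zeta\cup X_{\zeta'}$ contains $\mathfrak A_D\times\mathfrak A_D$.
\end{itemize}
Let $t_*$ be either critical point, and put $s_0=\phi(t_*)/\zeta$. In each case we can continue $g$ to a neighbourhood of $s_0$ so that exactly one root of its support tends to $t_*$, while the others tend to noncritical points. There $(g_1,g_2)\tr$ is a holomorphic vector plus a nonzero multiple of a single germ (\ref{germ}) with $t\to t_*$.

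Let $r=\max\deg\rho_i$, and let $b_i$ be the coefficient of degree $r$ in $\rho_i$. Let $e\in\{2,3\}$ be the ramification index at $t_*$, and let $m\in\{0,1\}$ be the order of $b_1/t+b_2$ at $t_*$. We can arrange that $1+m<e$. This is automatic if $t_+=t_-$, and otherwise we choose $t_*$ with $m=0$.

Then $b_1g_1+b_2g_2$ has order exactly $-1+(1+m)/e<0$ at $s_0$. So $\theta^r(b_1g_1+b_2g_2)$ has order less than $-r$. Each of the remaining terms in (\ref{poly}) has order at least $-r+1/e$. Thus the expression in (\ref{poly}) is unbounded at $s_0$, a contradiction.\qed

\section{Proof of Theorem \ref{main}}
We begin with the contiguous relations. Put
$$e_0=w_0-1,\qquad e_1=w_1+1,\qquad e_2=w_2+1,\qquad e_3=w_3-1,$$
and $\bu_1=(1,0,1)$, $\bu_2=(0,1,1)$, $\bu_3=(0,0,1)$. The step $\bu_i$ raises $e_i$ by one and lowers $e_0$ by one. With $(c_1,c_2,c_3)=(1,z,0)$, define
$$A_i(\bn)=\begin{pmatrix}\dfrac{(1+z)k-x-zy}{k+1}-c_i&\dfrac{z(x+y-k+1)}{k+1}\\[2mm]1&-c_i\end{pmatrix}.$$
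Differentiation gives
\begin{equation}\label{exact}
\omega(\bn+\bu_i)=A_i(\bn)\omega(\bn)+\frac1{e_0}\,\mathrm d\Big(\phi_\bn\frac{(1-t)(1-zt)}t\Big)\,(1,0)\tr .
\end{equation}
Hence $Y(\bn+\bu_i)=A_i(\bn)Y(\bn)$, which includes (\ref{rec}). Moreover
\begin{equation}\label{det}
\det A_1=(z-1)\frac{e_1}{e_0},\qquad\det A_2=z(1-z)\frac{e_2}{e_0},\qquad\det A_3=-z\frac{e_3}{e_0}.
\end{equation}
The entries of $e_0A_i$ and $e_iA_i^{-1}$ are polynomials in $x,y,k$ of degree at most one, with coefficients in $\Z[z,z^{-1},(1-z)^{-1}]$.

Given $\bv\in\Z^3$, fix a path from $0$ to $\bv$ with steps $\pm\bu_i$, and repeat it to reach the multiples $L\bv$. Let $T_{L\bv}(\bn)$ be the product of the matrices $A_i^{\pm1}$ along this path translated by $\bn$. If no $e_i$ vanishes on the translated path, then $T_{L\bv}(\bn)$ is invertible and $Y(\bn+L\bv)=T_{L\bv}(\bn)Y(\bn)$.

\medskip
For the rest of the paper fix $\xi=(\alpha,\beta,1)$ with $(\alpha,\beta)\notin\E$. Let $|\cdot|$ be the maximum norm. Choose $\eta_0>0$ such that the closed square of radius $\eta_0$ around $(\alpha,\beta)$ misses $\E$, and let $\mathcal K$ be the convex cone of vectors with direction in this square.

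Let $V$ be the smallest rational subspace of $\mathbb R^3$ containing $\xi$. For $0<\eta\le\eta_0$, an {\it $\eta$-approximation} is a vector $\bv\in V\cap\Z^3$ with third coordinate $\sigma\ge1$ and $|\bv-\sigma\xi|\le\eta$. Such a vector lies in $\mathcal K$. By Kronecker's theorem, there are $\eta$-approximations in every residue class of $V\cap\Z^3$, to every modulus. Dividing one by the gcd of its coordinates gives a primitive one.

Let $\bn\in\Lambda\cap\mathcal K$ with $k$ large in terms of $\bv$. At every point of the path through the $\bn+j\bv$, $j\in\N$, each $|e_i|$ is comparable to the norm of the point. So the matrices $A_i^{\pm1}$ on this path are bounded at the archimedean places, and $\bn+j\bv\in\Lambda$. We write $Y_j=Y(\bn+j\bv)$. Implied constants may depend on $z,d,\xi,\eta_0$, and dependence on $\bv$ is shown by a subscript.

\begin{lem}\label{sparse}
For each $b>0$, the number of $\bm=(m_1,m_2,m_3)\in\Lambda$ with $S(\bm)=0$, $|\bm-m_3\xi|\le b$ and $m_3\le X$ is $o(X)$.
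\end{lem}
\begin{proof}
Let $\mathcal T_b$ be the set of $\bm\in(\frac1d\Z)^2\times\N$ with $|\bm-m_3\xi|\le b$. It meets only finitely many cosets of $V$. Let $\bv$ be a $(1/L)$-approximation. Suppose that $\mathcal A\subset\mathcal T_b$ contains at most $r$ of any $L$ consecutive terms of a progression with difference $\bv$. The sets $\mathcal A+i\bv$ with $0\le i<L$ lie in $\mathcal T_{b+1}$ and cover no point more than $r$ times. Therefore
\begin{equation}\label{count}
\limsup_{X\to\infty}X^{-1}\#\{\bm\in\mathcal A:m_3\le X\}=O_b(r/L).
\end{equation}

First let $R$ be a polynomial over $K$ that is not identically zero on a coset $\bm_0+V$, where $\bm_0\in\mathcal T_b$. The leading form of $R(\bm_0+\cdot)$ on $V$ has no zero in some residue class of $V\cap\Z^3$. Choosing $\bv$ in this class, we can apply (\ref{count}) with $r=\deg R$ and arbitrarily large $L$. So $R$ has $o(X)$ zeros with $m_3\le X$ in $\mathcal T_b\cap(\bm_0+V)$.

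Now fix $L$ and a $(1/L)$-approximation $\bv$. For $0<i<L$ let $R_i$ be the numerator of the upper right entry of $T_{i\bv}$. If $\bm\in\Lambda\cap\mathcal K$ is a zero of $S$ with $m_3$ large, then $S(\bm+i\bv)=0$ if and only if $R_i(\bm)=0$. If $R_i$ vanished on $\bm+V$, all points $\bm+ji\bv$ with $j\in\N$ would be zeros of $S$, contrary to Theorem \ref{line}. So, after discarding $o(X)$ zeros, we can apply (\ref{count}) with $r=1$. Finally let $L\to\infty$.
\end{proof}

Call a prime $p$ {\it good} if $p\nmid d$, $p$ is unramified in $K$, and $z$ and $1-z$ are units at all primes $\fp\mid p$. For such $\fp$, let $\nu_\fp(\bn)\ge0$ be the smaller of the valuations of the two coordinates of $Y(\bn)$. Write
$$\bn=(x_0,y_0,k_0)+p\bn',\qquad x_0,y_0,k_0\in\{0,\dots,p-1\},$$
with $\bn'=(x',y',k')\in(\frac1d\Z)^2\times\N$. Put $\kappa_p(\bn)=1$ if $k_0\ge x_0+y_0+2$, and $\kappa_p(\bn)=0$ otherwise.

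\begin{lem}\label{cong}
Let $\bn\in\Lambda$ with $k\ge1$, let $p$ be good, and let $\nu=\nu_\fp(\bn)$.

{\rm(a)} We have $\nu\ge\kappa_p(\bn)$.

{\rm(b)} If $\nu\ge1$ and $\kappa_p(\bn)=0$, then $S(\bn')\equiv0\pmod\fp$.

{\rm(c)} We have $p^\nu\le d(|x|+|y|+k)$.
\end{lem}
\begin{proof}
Write $F=(1-t)^x(1-zt)^y=\sum a_it^i$ as $F_0F_1^p$, where $F_0=(1-t)^{x_0}(1-zt)^{y_0}$ and $F_1=(1-t)^{x'}(1-zt)^{y'}$. Then
$$F_1^p\equiv\sum_iS(x',y',i)^p\,t^{pi}\pmod\fp,$$
and (a) follows.

For the other parts we may assume $\nu\ge1$. Put $F^*=\sum_{i<k}a_it^i$. Modulo $\fp$ it has degree at most $k-2$ and agrees with $F$ up to $t^k$. By (\ref{rec}),
$$(1-t)(1-zt)F\cdot(F^*/F)'=-ka_kt^{k-1}-z(x+y-k+1)a_{k-1}t^k.$$
Hence
\begin{equation}\label{der}
(F^*/F)'\equiv0\pmod{\fp^\nu}.
\end{equation}

Modulo $\fp$, the rational function $F^*/F_0$ thus has derivative zero. The orders of its finite poles are divisible by $p$ and less than $p$, so it is a polynomial. If $\kappa_p(\bn)=0$, its degree is at most $k-2-x_0-y_0<pk'$. It agrees with $F_1^p$ up to $t^k$, and the coefficient of $t^{pk'}$ gives (b).

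By (\ref{der}) we also have $F^*\equiv F$ modulo $(\fp,t^{p^\nu})$. If (c) fails, comparison of degrees shows that the rational functions $(F^*)^d$ and $F^d$ are equal modulo $\fp$. Then $x,y\in\N$ and $x+y\le k-2$, so $\bn$ is trivial.
\end{proof}

The next lemma shows that a small height persists along a segment. Note that the constant $100d$ does not depend on $\bv$.

\begin{lem}\label{upper}
Let $\bn$ run through a sequence in $\Lambda$ with $k\to\infty$, $\bn=k\xi+o(k)$ and $h(\bn)=o(k)$. Let $\bv$ be an $\eta$-approximation. For every $\eps>0$ that is small enough in terms of $\bv$ and $\eta$,
$$\max_{0\le j\le\eps k}h(\bn+j\bv)\le100d\,\eta\,\eps k\log(1/\eps)+o(k).$$
\end{lem}
\begin{proof}
We may assume that $(x,y)$ is fixed modulo $\Z^2$. Put $\bn_j=\bn+j\bv$. We bound $h(\bn_j)-h(\bn)$ place by place. All terms $o(k)$ are for fixed $\eps$, uniformly in $j$.

The archimedean places contribute at most $O_\bv(\eps k)$. The numbers $de_i$ on the path form $O_\bv(1)$ progressions of nonzero integers, with fixed nonzero differences. So their product has valuation $O_\bv(\eps k+\log k)$ at each of the finitely many primes that are not good. These primes therefore contribute at most $O_\bv(\eps k)+o(k)$.

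A good prime $p$ contributes a weighted average over $\fp\mid p$ of
$$(\nu_\fp(\bn)-\nu_\fp(\bn_j))\log p.$$
By Lemma \ref{cong}(c), $p^{\nu_\fp(\bn)}\le C_1k$ for a constant $C_1$. So the primes $p>C_1k$ contribute at most $0$, and the good primes $p\le\eps k$ at most $\pi(\eps k)\log(C_1k)=\eps k+o(k)$.

From now on let $\eps k<p\le C_1k$, so that $\nu_\fp(\bn)\le1$. Consider the inequality
\begin{equation}\label{kap}
\nu_\fp(\bn)-\nu_\fp(\bn_j)\le\kappa_p(\bn)-\kappa_p(\bn_j).
\end{equation}
The triple $\bn'$ lies in a finite set depending on $\eps$. So, for large $k$, $\fp$ divides $S(\bn')$ only if $S(\bn')=0$. By Lemma \ref{cong}, (\ref{kap}) holds when $S(\bn')\ne0$. It also holds when $p$ divides none of the numbers $de_i$ on the path, because no step then changes $\nu_\fp$ or $\kappa_p$.

For the remaining primes, (\ref{kap}) fails by at most $2$. Such a prime satisfies
$$\big|\,d|w_i(\xi)|k-mp\,\big|=O_\bv(\eps k)$$
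for some $i$ and some integer $m\ge1$. This confines $p$ to an interval of length $O_\bv(\eps k/m)$, and gives $m=d|w_i(\xi)|k'+O_\bv(1)$. We also have $S(\bn')=0$, $|\bn'-k'\xi|\le2+|\xi|$ and $k'\le1/\eps$. Unless $k'=O(1)$, the triple $\bn'$ lies in $\mathcal K$. It is then nontrivial, since otherwise $x,y\in\Z$ and $w_1,w_2,w_3>0$ on $\mathcal K$, and $\bn$ would be trivial.

By Lemma \ref{sparse}, $k'$ thus belongs to a fixed set $\mathcal Z$ of density zero. By the prime number theorem, the sum of $2\log p$ over these primes is at most
$$O_\bv(\eps k)\Big(1+\sum_{k'\in\mathcal Z,\ 1\le k'\le1/\eps}\frac1{k'}\Big)+o(k)\le\eta\,\eps k\log(1/\eps)+o(k)$$
when $\eps$ is small.

It remains to sum the right side of (\ref{kap}). The classes of $x',y'$ modulo $\Z$ depend only on the class $\varrho$ of $p$ modulo $d$, and they are the same for all $\bn_j$. Using fractional parts, define
$$\chi_\varrho(u_1,u_2,u_3)=\begin{cases}1,&\text{if }\{u_3\}>\{u_1-x'\}+\{u_2-y'\},\\0,&\text{otherwise.}\end{cases}$$
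This function is locally constant where no $dw_i$ is an integer. Put $s_j=k+j\sigma$. Then
$$\kappa_p(\bn_j)=\chi_\varrho\Big(\frac{\bn_j+(\frac12,\frac12,0)}p\Big),\qquad \big|\bn_j+(\tfrac12,\tfrac12,0)-s_j\xi\big|\le2\eta\eps k.$$
So $\kappa_p(\bn_j)=\chi_\varrho(s_j\xi/p)$ unless $\big|\,d|w_i(\xi)|s_j-mp\,\big|\le6d\eta\eps k$ for one of the four indices $i$ and some positive integer $m=O(1/\eps)$. Summing over these intervals, we see that $\sum_p\kappa_p(\bn_j)\log p$ differs by at most
$$48d\,\eta\,\eps k\big(\log(1/\eps)+O(1)\big)+o(k)$$
from $G(s_j)$, where $G(s)=\sum_p\chi_\varrho(s\xi/p)\log p$.

Let $\bar\chi$ be the average of $\chi_\varrho$ over the reduced classes $\varrho$. For $k\le s\le2k$, the prime number theorem for progressions gives
$$G(s)=s\int_{\eps k/s}^{C_1k/s}\bar\chi(\xi/u)\,\mathrm du+o(k).$$
The main term is Lipschitz in $s$ with constant $O(1)$. Hence $G(s_0)-G(s_j)=O_\bv(\eps k)+o(k)$. Adding all contributions, we get
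$$h(\bn_j)\le(96d+1)\,\eta\,\eps k\log(1/\eps)+O_\bv(\eps k)+o(k),$$
which proves the lemma.
\end{proof}

We now prove a bound in the opposite direction. In the next three lemmas, $\bv$ is a primitive $\eta_0$-approximation, and $\bn\in\Lambda\cap\mathcal K$ has $k$ large in terms of $\bv$.

\begin{lem}\label{zero}
Let $Q(s;X)$ be a nonzero binary quadratic form in $X$ whose coefficients lie in $K[s]$ and have degree at most $N$. Then $Q(j;Y_j)\ne0$ for some $0\le j\le3N+O_\bv(1)$.
\end{lem}
\begin{proof}
Put $A(s)=T_\bv(\bn+s\bv)$ and $(\tau Q)(s;X)=Q(s+1;A(s)X)$. The forms $\tau^iQ$ span a $\tau$-stable space $W$ over $K(s)$, with a basis $Q,\dots,\tau^{r-1}Q$, where $r\le3$. For $j\in\N$, let $W_j$ be the space of values at $s=j$ of the elements of $W$ that are regular there. It has dimension $r$, and composition with $A(j)$ maps $W_{j+1}$ onto $W_j$. So the condition that $W_j$ vanishes at $Y_j$ is independent of $j$.

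Consider a nonzero $r\times r$ minor of the basis. Its numerator has degree at most $3N+O_\bv(1)$. So the values of the basis span $W_{j_1}$ for some $j_1\le3N+O_\bv(1)$. Suppose that $Q(j;Y_j)=0$ for all $j\le j_1+2$. Then $W_j$ vanishes at $Y_j$ for $j=j_1$, and hence for all $j\in\N$.

If $r\ge2$, the resultant of $Q$ and $\tau Q$ vanishes identically. These forms then have exactly one common linear factor $\ell$, and $\ell(j;Y_j)=0$ for all large $j$.

If $r=1$, the discriminant of $Q$ takes a square value in $K$ at every $j\in\N$. By Hilbert's irreducibility theorem, $Q$ is a product of two linear forms over $K(s)$. Up to scalars, each of them is fixed by $\tau^2$. So one of them vanishes at $(j,Y_j)$ for all large $j$ of one parity.

Both cases contradict Theorem \ref{line}.
\end{proof}

For $L\ge1$, let $U(s)$ be a matrix over $K[s]$ with coprime entries that is proportional to $T(s)=T_{L\bv}(\bn+s\bv)$. Let $\delta$ be the largest degree of its entries.

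\begin{lem}\label{deg}
We have $\deg\det U=2\delta$ and $L\le2\delta=O_\bv(L)$. There is $c_\bv>0$ such that, if $L\le c_\bv k$, all roots of $\det U$ are rational numbers of absolute value at least $c_\bv k$.
\end{lem}
\begin{proof}
The matrix $T(s)$ has $O_\bv(L)$ factors, and by (\ref{det}) each tends to an invertible matrix as $s\to\infty$. Hence $\deg\det U=2\delta=O_\bv(L)$. At a root $s$ of $\det U$, some $e_i$ vanishes on the path. Thus $e_i(\bn+s\bv)$ is an integer of size $O_\bv(L)$, which gives the last assertion. We must still find $L$ roots.

Let $C_i$ be the set of classes $s\in\Q/\Z$ with $e_i(\bn+s\bv)\in\Z$. It has $|w_i(\bv)|$ elements. A class lying in three of these sets lies in all four. There is at most one such class, because $\bv$ is primitive.

Call the sign of $w_i(\bv)$ the sign of $i$. We choose an index $i$ and a class in $C_i$ that does not lie in all four sets, and lies in no other $C_{i'}$ of the same sign. If one index is alone in its sign, this is possible because $|w_i(\bv)|\ge3$ for that index. Otherwise, since $D\ne2$, two indices of the same sign satisfy $|w_i(\bv)|>|w_{i'}(\bv)|$, and we take a class in $C_i\setminus C_{i'}$.

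Say that an index $l$ is {\it crossed} at $s$ if $e_l(\bn+s\bv)$ and $e_l(\bn+(s+L)\bv)$ are integers on opposite sides of $\frac12$, or of $-\frac12$ when $l=0$. The product of the determinants (\ref{det}) telescopes. It shows that the order of $\det T$ at $s$ is the sum of the signs of the crossed indices. The chosen class contains exactly $L$ numbers $s_0$ at which $i$ is crossed. We claim that each is a root of $\det U$.

Suppose that $\det U(s_0)\ne0$. Then $\det T$ has even order at $s_0$. So exactly two indices are crossed, they have opposite signs, and the other two $e_l$ are not integers. The order is therefore $0$, and $T(s_0)$ is finite and invertible. By (\ref{exact}),
$$\omega(\bn+(s+L)\bv)-T(s)\,\omega(\bn+s\bv)=\mathrm d(\phi_{\bn+s\bv}R),$$
where $R$ is a vector with entries in $K(s)[t,1/(t(1-t)(1-zt))]$. Put $\bm=\bn+s_0\bv$. If $R$ had a pole at $s_0$, its leading coefficient $R_0\ne0$ would satisfy $\mathrm d(\phi_\bm R_0)=0$. This is impossible, as $\phi_\bm$ is not rational. So we may set $s=s_0$. For a crossed index $l$, it follows that the residues at $P_l$ of $\omega(\bm)$ and $\omega(\bm+L\bv)$ are both zero or both nonzero.

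At the end point with the larger value of $e_l$, the vector $\omega$ is holomorphic at $P_l$. We show that the residue at the other end point is nonzero for a suitable $l$. If $0$ is crossed, take $l=0$. The residue is then $Y$ at a triple with $k\in\N$ and $(x,y)\notin\Z^2$, so it is nonzero.

If $0$ is not crossed, then $e_0\notin\Z$, and we take either crossed index $l$. Starting from the end point with $e_l\le0$, apply (\ref{exact}) with steps $\bu_l$ until $e_l=0$. There a coordinate of $\omega$ has a simple pole at $P_l$. Hence the initial residue was nonzero. This contradiction proves the claim.
\end{proof}

We need Siegel's lemma in the following form \cite{BV}. Let $M<N$, and take $M$ linear forms in $N$ variables over $K$ whose coefficient vectors have height at most $H$. They have a common nontrivial zero in $K^N$ of height at most $\frac M{N-M}(H+\log N)+O_K(1)$.

\begin{lem}\label{lower}
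If $L\le c_\bv k$ and $L$ is large in terms of $\bv$, then
$$38\max_{0\le j\le21\delta}h(\bn+j\bv)\ge\delta\log(k/\delta)-O_\bv(\delta).$$
\end{lem}
\begin{proof}
Denote the maximum by $H$. We look for a $2\times2$ matrix $B(s)=\sum_{0\le i<5\delta}B_i\binom si$ over $K[s]$ such that
$$Y_{j+L}\tr B(j)\,Y_j=0\qquad(0\le j<19\delta).$$
These are $19\delta$ equations in $20\delta$ unknowns. As $L\le2\delta$, each has height at most $2H+O(\delta)$. By Siegel's lemma there is a solution $B\ne0$ whose vector of coefficients has height
\begin{equation}\label{hB}
h(B)\le38H+O(\delta).
\end{equation}

The quadratic form $(U(s)X)\tr B(s)X$ has degree less than $6\delta$ in $s$, and it vanishes at $(j,Y_j)$ for $0\le j<19\delta$. By Lemma \ref{zero} it is zero. So $U\tr B$ is a nonzero multiple of $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $U\tr JU=(\det U)J$, we get $B=gJU$ with $0\ne g\in K(s)$. The entries of $U$ are coprime, so $g$ is a polynomial.

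Thus $\Delta=\det B=g^2\det U$ is a nonzero polynomial, of degree $E<10\delta$ say. By Lemma \ref{deg}, at least $2\delta$ of its roots, counted with multiplicity, are rational numbers of absolute value at least $c_\bv k$. Let $\lambda$ be its leading coefficient. For a place $\mu$ of $K$, let $\|B\|_\mu$ be the largest absolute value of an entry of the $B_i$. Since
$$E!\,\lambda=\sum_{i=0}^E(-1)^{E-i}\binom Ei\Delta(i),$$
we have $|E!\,\lambda|_\mu\le\|B\|_\mu^2$ at each finite place.

At an archimedean place, $|\Delta(s)|_\mu\le\exp(O(\delta))\|B\|_\mu^2$ on the circle $|s|=10\delta$. Jensen's formula on this circle, together with $E!\le(10\delta)^E$, gives
$$|E!\,\lambda|_\mu\le\exp(O(\delta))\Big(\frac{10\delta}{c_\bv k}\Big)^{2\delta}\|B\|_\mu^2.$$
The product formula now yields $2\delta\log(k/\delta)\le2h(B)+O_\bv(\delta)$. Combining this with (\ref{hB}) proves the lemma.
\end{proof}

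\noindent{\it Proof of Theorem \ref{main}.} Suppose that the theorem fails. By compactness, there are $(\alpha,\beta)\in\mathcal C$ and a sequence of triples $\bn\in\Lambda$ with
$$k\to\infty,\qquad\bn=k\xi+o(k),\qquad h(\bn)=o(k),$$
where $\xi=(\alpha,\beta,1)$. Put $\eta=\min(\eta_0,10^{-6}/d)$, and fix a primitive $\eta$-approximation $\bv$.

Let $\gamma>0$ be small in terms of $\bv$ and $\eta$, and take $L=\lfloor\gamma k\rfloor$. By Lemma \ref{deg}, we may pass to a subsequence on which $\delta/k$ tends to a limit $\vartheta$, with $\gamma/2\le\vartheta=O_\bv(\gamma)$. Apply Lemma \ref{upper} with $\eps=22\vartheta$, and compare it with Lemma \ref{lower}. Dividing by $\vartheta k$ and letting $k\to\infty$, we find
$$\log\frac1\vartheta-O_\bv(1)\le38\cdot22\cdot100\,d\eta\,\log\frac1\vartheta\le\frac1{10}\log\frac1\vartheta .$$
This is false once $\gamma$ is small enough, and Theorem \ref{main} follows.\qed

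\end{document}
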